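\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Def}{Definition}[section]
\newtheorem{Bsp}[Def]{Example}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\newtheorem{Ques}[Def]{Question}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sP}{\mathsf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}{\Large\bf Frobenius subrings of full matrix rings}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: Primary 16S50, 16L60; Secondary 20C20, 20C11.}
\footnotetext{Keywords: Brauer tree; Centralizer algebra; Double centralizer; Frobenius extension; Permutation group.}

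\begin{abstract}
We study the subrings $S$ of a full matrix ring $M_n(R)$ for which $S\subseteq M_n(R)$ is a Frobenius extension, and obtain two classifications. $(1)$ For any unitary ring $R$, these subrings correspond bijectively to the pairs formed by a Frobenius extension of $R$ having $R^n$ as a faithful generator and a subring of the stable endomorphism ring of this generator. This answers a question of Xi and Zhang. Over a field, the centralizer of a set of matrices is such a subring exactly when the double centralizer is a Frobenius algebra. $(2)$ In characteristic $p$, all permutation representations of a finite group $G$ have centralizers of this kind if and only if $G$ is $p$-nilpotent with cyclic Sylow $p$-subgroups. Over the integers, or over all rings at once, this happens if and only if $G$ is cyclic.
\end{abstract}

\section{Introduction}

Let $R$ be a unitary ring and $C$ a nonempty subset of the ring $M_n(R)$ of $n\times n$ matrices over $R$. The matrices commuting with every element of $C$ form the \emph{centralizer matrix ring} $S_n(C,R)$. If a group $G$ acts on $R^n$ through matrices, we write $S_n(G,R)$ for their centralizer. By a theorem of Brenner \cite{Br}, every finite-dimensional algebra over a field is the centralizer of two matrices. It is therefore natural to ask how far the good properties of the centralizer of one matrix extend.

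One such property is that $S_n(C,R)\subseteq M_n(R)$ is a Frobenius extension. Xi and Yin proved it for centrosymmetric matrices \cite{XY}. Xi and Zhang proved it for finite matrix groups with a free point and, under hypotheses on $R$, for matrices having a Jordan form \cite{XZ1}, and later for any single matrix over a field \cite{XZ2}. They also observed that it fails for the symmetric group $\Sigma_3$ in characteristic $3$. In \cite[Question 4.10]{XZ1} they asked for a parametrization of all intermediate rings $S$ such that $S\subseteq M_n(R)$ is a Frobenius extension, and whether the centralizer of a permutation matrix is such a ring for every $R$.

Let $V=R^n$ be the right $R$-module of columns, so that $M_n(R)=\End(V_R)$. A \emph{Frobenius structure} on $V$ is a ring $\Lambda$ of additive endomorphisms of $V$, acting from the right and containing $R$, such that $R\subseteq\Lambda$ is a Frobenius extension and $V_\Lambda$ is a generator. Then $\End(V_\Lambda)$ is a subring of $M_n(R)$. We denote by $\cP_\Lambda(V)$ its ideal of maps factoring through a projective $\Lambda$-module, and put $\underline{\End}_\Lambda(V):=\End(V_\Lambda)/\cP_\Lambda(V)$.

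Our first main result gives the parametrization. It covers all subrings, whether or not they contain the scalar matrices.

\begin{Theo}\label{MAIN1}
Let $R$ be a unitary ring.

$(1)$ The subrings $S$ for which $S\subseteq M_n(R)$ is a Frobenius extension are in bijection with the pairs $(\Lambda,T)$, where $\Lambda$ is a Frobenius structure on $V$ and $T$ is a subring of $\underline{\End}_\Lambda(V)$. Here $S$ is the preimage of $T$ in $\End(V_\Lambda)$, and $\Lambda=\End({}_SV)$.

$(2)$ For corresponding $S$ and $\Lambda$, the extension $S\subseteq M_n(R)$ is separable if and only if $R\subseteq\Lambda$ is split. It is split if and only if $R\subseteq\Lambda$ is separable.
\end{Theo}

For centralizers this becomes the following criterion.

\begin{Koro}\label{COR1}
$(1)$ Let $R$ be commutative, and let $D$ be the centralizer of $S_n(C,R)$ in $M_n(R)$. Then $S_n(C,R)\subseteq M_n(R)$ is a Frobenius extension if and only if $D$ is a Frobenius $R$-algebra and a direct summand of the $R$-module $M_n(R)$. In this case the extension is separable.

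$(2)$ Let $k$ be an algebraically closed field. Among the proper subalgebras $S$ such that $S\subseteq M_n(k)$ is a Frobenius extension, the maximal ones are exactly the centralizers of the non-scalar matrices $c$ with $c^2=c$ or $c^2=0$.
\end{Koro}

Our second main result determines the finite groups for which the assumption of a free point can always be dropped. Recall that a finite group is \emph{$p$-nilpotent} if it has a normal $p$-complement.

\begin{Theo}\label{MAIN2}
For a finite group $G$ and a field $k$ of characteristic $p>0$, the following are equivalent.

$(1)$ $S_n(G,k)\subseteq M_n(k)$ is a Frobenius extension for every permutation representation $G\to\Sigma_n$.

$(2)$ $S_n(G,k)\subseteq M_n(k)$ is a Frobenius extension for every representation $G\to GL_n(k)$.

$(3)$ $G$ is $p$-nilpotent and its Sylow $p$-subgroups are cyclic.
\end{Theo}

\begin{Koro}\label{COR2}
For a finite group $G$, the following are equivalent.

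$(1)$ $S_n(G,R)\subseteq M_n(R)$ is a Frobenius extension for every $G\to\Sigma_n$ and every unitary ring $R$.

$(2)$ The same holds for every $G\to\Sigma_n$ and $R=\Z$.

$(3)$ $G$ is cyclic.
\end{Koro}

Thus the question on permutation matrices has a positive answer, and cyclic groups are the only groups for which it does.

The passage between $S$ and $\Lambda$ in Theorem \ref{MAIN1} is a form of Morita's endomorphism ring theorem \cite{Mo2}, and the Frobenius homomorphism we use is the classical Gasch\"utz--Ikeda operator. What we add is the exact range of the possible subrings $S$. The main work lies in the implication $(1)\Rightarrow(3)$ of Theorem \ref{MAIN2}. The difficulty is that only whole permutation modules are available, and not their direct summands. We lift the double centralizer to characteristic zero, find a character on which all elements of order $p$ act without fixed vectors, and then analyse the Brauer tree of the principal block. The classification of finite simple groups is not used. For other homological properties of endomorphism algebras of permutation modules, see \cite{BSW,HL,KL}.

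We do not settle the deepest questions about centralizer algebras. The Cartan determinant conjecture and the Auslander--Reiten conjecture on stable equivalences have been verified for the centralizer of one matrix (see \cite{CX} and the references there). For two matrices they are the general conjectures for algebras over a field, and this paper makes no progress on them.

Section \ref{CMA} collects notation and two elementary criteria. Theorem \ref{MAIN1} and Corollary \ref{COR1} are proved in Section \ref{FROB}. Section \ref{PERM} contains the proofs of Theorem \ref{MAIN2} and Corollary \ref{COR2}, followed by some questions.

\section{Centralizer matrix rings}\label{CMA}

Subrings have the same identity as the ambient ring. Put $A:=M_n(R)$, and let $V$ and $W$ be the modules of columns and of rows, with standard bases $e_i$ and $e_i'$. Matrix multiplication gives $V\otimes_RW\simeq A$ and $W\simeq\Hom(V_R,R_R)$, and $\sum_ie_ie_i'=1$.

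\begin{Def}
An extension $B\subseteq\Gamma$ of rings is a \emph{Frobenius extension} if ${}_B\Gamma$ is finitely generated projective and $\Hom_B({}_B\Gamma,B)\simeq\Gamma$ as $\Gamma$-$B$-bimodules. It is \emph{split} if the inclusion has a $B$-bimodule retraction, and \emph{separable} if the multiplication $\Gamma\otimes_B\Gamma\to\Gamma$ has a $\Gamma$-bimodule section.
\end{Def}

The following facts are standard (see \cite[Chapters 1 and 2]{Ka}).

\begin{Lem}\label{system}
An extension $B\subseteq\Gamma$ is Frobenius if and only if it has a \emph{Frobenius system}, that is, a $B$-bimodule map $E:\Gamma\to B$ and finitely many $x_i,y_i\in\Gamma$ with
$$\sum_ix_iE(y_ia)=a=\sum_iE(ax_i)y_i\qquad(a\in\Gamma).$$
In this case:

$(1)$ For each right $\Gamma$-module $M$, composition with $E$ is a bijection $\Hom_\Gamma(M,\Gamma)\to\Hom_B(M,B)$. Its inverse sends $g$ to the map $m\mapsto\sum_ig(mx_i)y_i$.

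$(2)$ The extension is split if and only if $E(d)=1$ for some $d\in\Gamma$ centralizing $B$. It is separable if and only if $\sum_ix_idy_i=1$ for some such $d$.
\end{Lem}

For subrings of $A$, the definition can be read off from $V$.

\begin{Lem}\label{criterion}
An extension $S\subseteq A$ is Frobenius if and only if ${}_SV$ is finitely generated projective and $\Hom_S(V,S)\simeq W$ as $R$-$S$-bimodules.
\end{Lem}

{\it Proof.} We have ${}_SA\simeq V^n$. Moreover, as $A$-$S$-bimodules,
$$\Hom_S(V\otimes_RW,S)\simeq\Hom_R(W,\Hom_S(V,S))\simeq V\otimes_R\Hom_S(V,S).$$
The functor $V\otimes_R-$ is an equivalence from $R$-$S$-bimodules to $A$-$S$-bimodules and sends $W$ to $A$. The lemma follows. $\square$

\medskip
Let a finite group $G$ act on a set $X$ with $n$ elements. We write $S(X,R)$ for the centralizer of the corresponding permutation matrices, and say that $X$ is \emph{Frobenius over $R$} if $S(X,R)\subseteq M_n(R)$ is a Frobenius extension. The ring $S(X,R)$ consists of the matrices that are constant on the $G$-orbits in $X\times X$. Hence $S(X,R)=S(X,\Z)\otimes_\Z R$.

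\begin{Lem}\label{basechange}
$(1)$ If $X$ is Frobenius over a commutative ring $R$, then it is Frobenius over every $R$-algebra.

$(2)$ Let $\cO$ be a complete discrete valuation ring with residue field $k$. If $X$ is Frobenius over $k$, then it is Frobenius over $\cO$.
\end{Lem}

{\it Proof.} (1) Extend scalars in a Frobenius system.

(2) Let $S=S(X,\cO)$, and let a bar denote reduction modulo the maximal ideal. Then $\overline S=S(X,k)$, so $\overline V$ is a projective $\overline S$-module by Lemma \ref{criterion}. Lift it to a projective $S$-module $Y$. The isomorphism $\overline Y\to\overline V$ lifts to a map $Y\to V$, which is bijective because both modules are $\cO$-free. Thus ${}_SV$ is projective. Now $\Hom_S(V,S)$ is a projective right $S$-module with reduction $\Hom_{\overline S}(\overline V,\overline S)\simeq\overline W$. The same argument gives $\Hom_S(V,S)\simeq W$, and Lemma \ref{criterion} applies. $\square$

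\section{Frobenius extensions}\label{FROB}

In this section we prove Theorem \ref{MAIN1}. The two directions of the correspondence are treated separately. Since $V$ is finitely generated, $\cP_\Lambda(V)$ is the additive span of the composites $V\to\Lambda\to V$ of $\Lambda$-maps.

\begin{Prop}\label{down}
Suppose that $S\subseteq A$ is a Frobenius extension. Then $\Lambda:=\End({}_SV)$ is a Frobenius structure on $V$, and $\cP_\Lambda(V)\subseteq S\subseteq\End(V_\Lambda)$.
\end{Prop}

{\it Proof.} Write the isomorphism $W\simeq\Hom_S(V,S)$ of Lemma \ref{criterion} as a pairing $\langle v,w\rangle\in S$. It is $S$-linear on both sides and $R$-balanced. As ${}_SV$ is finitely generated projective, there is an isomorphism of $R$-$\Lambda$-bimodules
$$W\otimes_SV\longrightarrow\Lambda,\qquad w\otimes v\mapsto[w,v],\qquad\mbox{where }\ u[w,v]:=\langle u,w\rangle v .$$
So $\phi([w,v]):=wv$ defines an $R$-bimodule map $\phi:\Lambda\to R$. Write $1=\sum_j[w_j,v_j]$. This means that $v=\sum_j\langle v,w_j\rangle v_j$ for all $v\in V$. For $\lambda=[w,v]$ we obtain
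\begin{align*}
\sum_{i,j}[w_j,e_i]\,\phi([e_i',v_j]\lambda)&=\sum_{i,j}[w_j,e_ie_i'(v_j\lambda)]=\sum_j[w_j,v_j]\lambda=\lambda,\\
\sum_{i,j}\phi(\lambda[w_j,e_i])\,[e_i',v_j]&=\sum_{i,j}[w\langle v,w_j\rangle e_ie_i',v_j]=\sum_j[w,\langle v,w_j\rangle v_j]=\lambda .
\end{align*}
Thus $(\phi,[w_j,e_i],[e_i',v_j])$ is a Frobenius system for $R\subseteq\Lambda$.

The maps $\theta_w:=[w,-]:V\to\Lambda$ are $\Lambda$-linear and $\sum_j\theta_{w_j}(v_j)=1$. Hence $V_\Lambda$ is a generator. Since $\phi\theta_w=w$, Lemma \ref{system}(1) shows that every $\Lambda$-map $V\to\Lambda$ is some $\theta_w$. Therefore $\cP_\Lambda(V)$ is spanned by the maps $u\mapsto v\theta_w(u)=\langle v,w\rangle u$, and these belong to $S$. The inclusion $S\subseteq\End(V_\Lambda)$ is clear. $\square$

\begin{Prop}\label{up}
Let $\Lambda$ be a Frobenius structure on $V$, and let $S$ be a subring with $\cP_\Lambda(V)\subseteq S\subseteq\End(V_\Lambda)$. Then $S\subseteq A$ is a Frobenius extension, $\End({}_SV)=\Lambda$, and the assertions of Theorem \ref{MAIN1}$(2)$ hold.
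\end{Prop}

{\it Proof.} Let $(\phi,\alpha_l,\beta_l)$ be a Frobenius system for $R\subseteq\Lambda$. By Lemma \ref{system}(1), the $\Lambda$-maps $V\to\Lambda$ are the maps
$$\theta_w:u\mapsto\sum_l\big(w(u\alpha_l)\big)\beta_l\qquad(w\in W),$$
and $\phi\theta_w=w$. For $a\in A$ define
$$E(a):V\to V,\qquad u\mapsto\sum_l\big(a(u\alpha_l)\big)\beta_l .$$
Then $E(vw)u=v\theta_w(u)$. So $E$ takes values in $\cP_\Lambda(V)\subseteq S$. It is an $S$-bimodule map because $S$ commutes with $\Lambda$.

Since $V_\Lambda$ is a generator, there are $v_j\in V$ and $w_j\in W$ with $\sum_j\theta_{w_j}(v_j)=1$. For all $u,v\in V$ and $w\in W$ it follows that
\begin{equation}\label{dual}
\sum_jE(vw_j)v_j=v,\qquad \sum_jw_jE(v_jw)u=\sum_j\phi\big(\theta_{w_j}(v_j)\theta_w(u)\big)=wu .
\end{equation}
Put $x_{ij}:=e_iw_j$ and $y_{ij}:=v_je_i'$. Applying (\ref{dual}) to $v=ae_i$ and $w=e_i'a$ gives
$$\sum_{i,j}E(ax_{ij})y_{ij}=\sum_iae_ie_i'=a,\qquad\sum_{i,j}x_{ij}E(y_{ij}a)=\sum_ie_ie_i'a=a .$$
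Hence $S\subseteq A$ is a Frobenius extension.

If $f\in\End({}_SV)$, then (\ref{dual}) yields $vf=\sum_jE(vw_j)(v_jf)=v\sum_j\theta_{w_j}(v_jf)$ for all $v$. So $f\in\Lambda$, and $\End({}_SV)=\Lambda$.

In particular, the elements $d\in A$ centralizing $S$ correspond, by the rule $dv=v\delta$, to the elements $\delta\in\Lambda$ centralizing $R$. For such a pair,
$$\sum_{i,j}x_{ij}dy_{ij}=\phi(\delta)I_n,\qquad E(d)u=u\sum_l\alpha_l\delta\beta_l .$$
The remaining assertions now follow from Lemma \ref{system}(2). $\square$

\medskip
{\bf Proof of Theorem \ref{MAIN1}.} By Proposition \ref{up}, each pair $(\Lambda,T)$ gives a Frobenius extension $S\subseteq A$, and $S$ determines $\Lambda$ and hence $T$. By Proposition \ref{down}, every Frobenius extension arises in this way. Part (2) is contained in Proposition \ref{up}. $\square$

\medskip
Over a commutative ring, the generator condition has a simple form.

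\begin{Lem}\label{pure}
Let $R$ be commutative and let $B$ be a subalgebra of $M_n(R)$ which is a Frobenius $R$-algebra. Then ${}_BV$ is a generator if and only if $B$ is a direct summand of the $R$-module $M_n(R)$. In this case $S_n(B,R)\subseteq M_n(R)$ is a Frobenius extension.
\end{Lem}

{\it Proof.} Put $\Lambda=B^{\rm op}$ and use the notation of the last proof. The trace ideal of $V$ is spanned by the elements $\theta_w(v)$. The bijection $\Lambda\to\Hom_R(\Lambda,R)$, $\lambda\mapsto\phi(\lambda\,-)$, sends $\theta_w(v)$ to the linear form $b\mapsto wbv$ on $B$. These forms span the restrictions to $B$ of all linear forms on $M_n(R)$. So $V$ is a generator if and only if every linear form on $B$ extends to $M_n(R)$. As $B$ is finitely generated projective, this means that $B$ is a direct summand. The last assertion follows from Proposition \ref{up}. $\square$

\medskip
{\bf Proof of Corollary \ref{COR1}.} (1) The ring $S=S_n(C,R)$ contains the scalars, so $\End({}_SV)=D^{\rm op}$. Also $S=S_n(D,R)$. The equivalence follows from Proposition \ref{down} and Lemma \ref{pure}. The map $d\mapsto d_{11}$ splits $R\subseteq D$, so the extension is separable by Theorem \ref{MAIN1}(2).

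(2) Let $S$ be proper and $S\subseteq M_n(k)$ Frobenius. The centralizer $D$ of $S$ is larger than $k$, for otherwise $M_n(k)=\cP_k(V)\subseteq S$. So $D$ contains a non-scalar $c$ with $c^2=c$ or $c^2=0$, and $S\subseteq S_n(c,k)$. For any such $c$, the algebra $k[c]$ is Frobenius of dimension $2$. By Lemma \ref{pure} and Proposition \ref{up}, $S_n(c,k)\subseteq M_n(k)$ is Frobenius and the centralizer of $S_n(c,k)$ is $k[c]$. Finally, if $S_n(c,k)\subseteq S$, then $k\ne D\subseteq k[c]$. This forces $D=k[c]$ and $S=S_n(c,k)$. $\square$

\begin{Bsp}{\rm
(1) Let $k$ be a field, $\Lambda=k[x]/(x^2)$ and $V=\Lambda\oplus k^m$. Then $\underline{\End}_\Lambda(V)=M_m(k)$. So every subalgebra $T$ of $M_m(k)$ is a quotient of a subalgebra $S$ for which $S\subseteq M_{m+2}(k)$ is a separable Frobenius extension. This $S$ is a centralizer only if $T=M_m(k)$.

(2) Let $k$ have characteristic $2$, and let $C$ consist of the permutation matrices of $(12)$ and $(34)$ in $M_4(k)$. The double centralizer of $C$ is $k[x,y]/(x,y)^2$, which is not a Frobenius algebra. Thus the Frobenius property already fails for two commuting matrices.
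}\end{Bsp}

\section{Permutation groups}\label{PERM}

This section is devoted to Theorem \ref{MAIN2}. Until its proof, $k$ is an algebraically closed field of characteristic $p$, $\cO$ is its ring of Witt vectors, and $K$ is the field of fractions of $\cO$. Characters are taken over an algebraic closure of $K$. For a simple $kG$-module $M$, we write $\sP(M)$ for the projective $\cO G$-lattice with top $M$, and $\Phi_M$ for its character. An irreducible character \emph{occurs in} a $G$-set $X$ if it is a constituent of the permutation character of $X$.

Suppose that $X$ is Frobenius over $k$. Put $V=\cO X$, and let $D$ be the centralizer of $S(X,\cO)$. By Lemma \ref{basechange} and Proposition \ref{down}, $D$ is a Frobenius $\cO$-algebra and ${}_DV$ is a generator. The order $D$ contains the image of $\cO G$, and $KD$ is the image of $KG$. Each direct summand of the $\cO G$-module $V$ is the image of an idempotent of $S(X,\cO)$, so it is a $D$-submodule.

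\begin{Lem}\label{projective}
Let $X$ be Frobenius over $k$. Then $\sP(M)$ is a direct summand of $\cO X$ if and only if every irreducible constituent of $\Phi_M$ occurs in $X$.
\end{Lem}

{\it Proof.} Necessity is clear. Conversely, choose an idempotent $f$ with $\cO Gf\simeq\sP(M)$. Since $KD$ is the image of $KG$, the character of $Df$ is obtained from $\Phi_M$ by deleting the constituents that do not occur in $X$. By assumption it equals $\Phi_M$.

As ${}_DV$ is a generator, $Df$ is a direct summand of some $V^m$. So its restriction to a Sylow $p$-subgroup $P$ is a permutation module $\cO Y$. Since $\Phi_M$ vanishes on $P\setminus\{1\}$, the action of $P$ on $Y$ is free. Hence $Df$ is a projective $\cO G$-lattice with character $\Phi_M$, that is, $Df\simeq\sP(M)$. $\square$

\medskip
Recall the structure of a hereditary $\cO$-order $\Gamma$ in a simple $K$-algebra \cite[\S\S39, 40]{Re}. The $\Gamma$-lattices in the simple $K\Gamma$-module form a chain $\cdots\supset L_0\supset L_1\supset\cdots$ with $L_{i+r}\simeq L_i$. The lattices $L_0,\dots,L_{r-1}$ represent the indecomposable projective modules, and their tops $L_i/L_{i+1}$ represent the simple modules. Every order in $K\Gamma$ containing $\Gamma$ is hereditary.

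\begin{Lem}\label{hereditary}
Let $D$ be a Frobenius $\cO$-order in a semisimple $K$-algebra, and let $\ve$ be a primitive central idempotent of $KD$ such that $\Gamma:=D\ve$ is hereditary. Suppose that $f=f\ve$ for some nonzero idempotent $f\in D$. Then $\ve\in D$, and all simple $\Gamma$-modules have the same dimension over $k$.
\end{Lem}

{\it Proof.} Put $\nu(Df):=\Hom_\cO(fD,\cO)$ for any idempotent $f$. Since $\Hom_\cO(D_D,\cO)\simeq{}_DD$, the operation $\nu$ permutes the indecomposable projective $D$-modules and preserves their multiplicities in ${}_DD$.

We may take $f$ primitive with $f=f\ve$. Then $Df=\Gamma f\simeq L_i$ for some $i$, and $fD=f\Gamma$. The $\Gamma$-lattice $\Hom_\cO(f\Gamma,\cO)$ spans a simple $K\Gamma$-module. It is contained in $\Hom_\cO(f\,{\rm rad}\,\Gamma,\cO)$ with quotient $L_i/L_{i+1}$. Therefore $\nu(L_i)\simeq L_{i+1}$. So $L_{i+1}$ is again a projective $D$-module, say $Df'$, and $f'=f'\ve$ because $1-\ve$ annihilates it. By iteration, all $L_i$ are projective over $D$ and have the same multiplicity in ${}_DD$.

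It follows that the surjection $D\to\Gamma$ of left $D$-modules splits. Thus $D=Dg\oplus D(1-g)$ for an idempotent $g$ with $g\ve=0$ and $(1-g)\ve=1-g$. Hence $\ve=1-g\in D$. As $k$ is algebraically closed, the multiplicity of $L_i$ in ${}_DD$ is the dimension of its top. $\square$

\medskip
We use the following facts on cyclic blocks; see \cite{Da} and \cite[Chapter VII]{Fe1} for (1) and (2), and \cite[Chapter VIII]{Pl} for (3).

\begin{Lem}\label{dade}
Suppose that $G$ has a nontrivial cyclic Sylow $p$-subgroup $P$. Put $E=N_G(P)/C_G(P)$ and $e=|E|$, so that $e$ divides $p-1$. Let $B$ be the principal block.

$(1)$ $B$ has $e$ non-exceptional characters $\chi_i$ and $m=(|P|-1)/e$ exceptional characters $\chi_\lambda$. The latter have a common degree and are indexed by the $E$-orbits of nontrivial linear characters $\lambda$ of $P$. There are signs $\epsilon_0,\dots,\epsilon_e$ such that
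$$\chi_i(u)=\epsilon_i,\qquad\chi_\lambda(u)=-\epsilon_0\sum_{y\in E}\lambda(u^y)\qquad(1\ne u\in P).$$

$(2)$ The $\chi_i$ and the sum of the $\chi_\lambda$ are the vertices of a tree, whose $e$ edges are the simple modules $M$ of $B$. The character $\Phi_M$ is the sum of the two ends of $M$. On $p$-regular elements, an irreducible character of $B$ is the sum of the Brauer characters of the edges at its vertex.

$(3)$ If $|P|=p$, each vertex $\theta$ is the character of a simple $KG$-module $U_\theta$. If $\ve_\theta$ is the corresponding central idempotent of $KG$, then $\cO G\ve_\theta$ is hereditary, and its simple modules are the edges at $\theta$.
\end{Lem}

If $m=1$, we regard no vertex as exceptional. A vertex $\theta$ has a constant value $\epsilon_\theta=\pm1$ on $P\setminus\{1\}$, and we call it \emph{positive} or \emph{negative} accordingly. Then $\theta(1)\equiv\epsilon_\theta\pmod p$, and adjacent vertices have opposite signs. The trivial character is a positive leaf. If $|P|=p$, then by (3) either all constituents of a vertex occur in a given $G$-set or none does.

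\begin{Lem}\label{allornone}
Suppose that $|P|=p$ and that $X$ is Frobenius over $k$.

$(1)$ If a vertex $\theta$ occurs in $X$ and one of its neighbours does not, then $\ve_\theta\in D$, and all simple $D\ve_\theta$-modules have the same dimension.

$(2)$ Either all the lattices $\sP(M)$ of $B$ are direct summands of $\cO X$, or none is.
\end{Lem}

{\it Proof.} (1) Let $M$ be the edge joining the two vertices, and write $\sP(M)\simeq\cO Gf$. The character of $Df$ is $\theta$. So the image of $f$ in $D$ is nonzero and satisfies $f=f\ve_\theta$. The order $D\ve_\theta$ contains $\cO G\ve_\theta$ and is therefore hereditary. Now apply Lemma \ref{hereditary}.

(2) Let $M$ and $M'$ be edges meeting at $\theta$, and suppose that $\sP(M)$ is a summand of $\cO X$ while $\sP(M')$ is not. Then $\theta$ occurs in $X$. By Lemma \ref{projective}, the other end of $M'$ does not. So $\ve_\theta\in D$ by (1). Since $\sP(M)$ is a $D$-module, $\ve_\theta$ splits it into two nonzero summands, which is absurd. As the tree is connected, (2) follows. $\square$

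\medskip
One shape of tree needs a separate argument. It arises for $SL_2(2^a)$ when $p=2^a+1$. The next lemma is a consequence of Feit's work on linear groups of degree $p-2$ \cite{Fe2}; we include a short direct proof in the same spirit.

\begin{Lem}\label{fermat}
Suppose that $|P|=p\ge5$, $O_{p'}(G)=1$ and $e=2$. Assume that the tree is a path from the trivial character through a character $\chi$ of degree $p-1$ to the exceptional vertex. Let $M$ be the nontrivial simple module of $B$. Then a Sylow $2$-subgroup $T$ of $G$ has no nonzero fixed vector in $M$.
\end{Lem}

{\it Proof.} Put $\sigma_\lambda=\lambda+\lambda^{-1}$. On $P\setminus\{1\}$ we have $\chi=-1$ and $\chi_\lambda=-\sigma_\lambda$. On $p$-regular elements, every $\chi_\lambda$ agrees with $\chi-1$ and with the Brauer character of $M$. In particular $\chi_\lambda(1)=p-2$. The kernels of $\chi$ and $\chi_\lambda$ are $p'$-groups, so these characters are faithful.

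Write $C_G(P)=P\times C_0$. As $\chi$ lies in the principal block, $\chi(uc)=\chi(u)=-1$ for $1\ne u\in P$ and $c\in C_0$ (see \cite[Theorem 7.7]{Na}). Since $P$ has no fixed vector for $\chi$, we also have $\sum_{u\in P}\chi(uc)=0$. Thus $\chi(c)=p-1$, and $C_0=1$.

The characters of $B$ contribute $2+(p-2)=|C_G(u)|$ to the sum $\sum_\eta|\eta(u)|^2$ over all irreducible characters $\eta$. Hence all other irreducible characters vanish on $P\setminus\{1\}$, and have degree divisible by $p$. Consequently $\chi$ is rational-valued and $G$ is perfect.

Fix $\psi=\chi_\lambda$. On $P\setminus\{1\}$, the exterior square $\wedge^2\psi$ equals $1+\sigma_{\lambda^2}$. On this set the $m=(p-1)/2$ functions $\sigma_\mu$ are linearly independent, with sum $-1$. Comparing coefficients, we find that each $\chi_\mu\ne\chi_{\lambda^2}$ has multiplicity in $\wedge^2\psi$ one greater than that of $\chi_{\lambda^2}$. The degrees of these $m-1$ characters already add up to $(p-3)(p-2)/2$. So $\wedge^2\psi$ is their sum, and
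\begin{equation}\label{wedge}
\psi(g)^2-\psi(g^2)=(p-3)\psi(g)\qquad\mbox{for all $p$-regular }g .
\end{equation}
Here $\psi(g)$ is an integer, and it differs from $p-2$ if $g\ne1$.

If $g\ne1$ is $p$-regular of odd order, then $\psi(g^2)=\psi(g)$, and (\ref{wedge}) gives $\psi(g)=0$. Hence, for each odd prime $r\ne p$, the order of a Sylow $r$-subgroup divides $p-2$. Since $\chi(1)=p-1$ divides $|G|$, it follows that $p-1$ divides $|T|$.

If $g$ is an involution, (\ref{wedge}) gives $\psi(g)=-1$. If $g$ has order $4$, then $\psi(g)$ is an integer root of $x^2-(p-3)x+1$, which forces $p=5$. But for $p=5$ the faithful real-valued character $\psi$ of degree $3$ makes $G$ a perfect subgroup of $SO_3(\mathbb R)$. Then $G\simeq A_5$, which has no element of order $4$. Thus $T$ has exponent $2$, and
$$\dim M^T=\frac{(p-2)-(|T|-1)}{|T|}\le0 .\qquad\square$$

{\bf Proof of Theorem \ref{MAIN2}.} The implication $(2)\Rightarrow(1)$ is trivial.

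$(3)\Rightarrow(2)$. Over an algebraic closure of $k$, the group algebra of $G$ is a product of full matrix algebras over truncated polynomial rings \cite{Mo1}. So all its quotients are Frobenius algebras. The Frobenius property descends along field extensions. Hence the image of $kG$ in $M_n(k)$ is a Frobenius algebra, and Lemma \ref{pure} applies.

$(1)\Rightarrow(3)$. By Lemma \ref{basechange}, we may assume that $k$ is algebraically closed. Let $G$ be a counterexample of least order, with Sylow $p$-subgroup $P\ne1$. Condition (1) passes to quotient groups. So every proper quotient of $G$ satisfies (3), and in particular $O_{p'}(G)=1$.

\smallskip
{\it Step 1. $P$ is cyclic and $e\ge2$.}

Let $X$ be the disjoint union of the sets $G/Q$, where $Q$ runs over the subgroups of order $p$. The element $\sum_{g\in G}g$ annihilates $kX$, but does not annihilate the projective cover of $k$. Hence $\sP(k)$ is not a summand of $\cO X$. By Lemma \ref{projective}, some irreducible constituent $\xi$ of $\Phi_k$ does not occur in $X$. This means that no element of order $p$ has a nonzero fixed vector in a representation affording $\xi$. So $P$ has no subgroup $C_p\times C_p$, and is cyclic or generalized quaternion.

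In the second case $p=2$, and all involutions act as $-1$. The elements acting as $\pm1$ then form a normal subgroup $N$ of twice odd order. The proper quotient $G/N$ has the non-cyclic Sylow subgroup $P/Z(P)$, a contradiction. So $P$ is cyclic. By Burnside's transfer theorem, $e\ge2$.

\smallskip
{\it Step 2. $|P|=p$.}

Suppose that $|P|>p$. Let $Q$ be the subgroup of order $p$ in $P$, and let $\rho$ be the regular character of $P$. By Lemma \ref{dade}(1),
$$\chi_i|_P=a_i\rho+\epsilon_i1_P,\qquad\chi_\lambda|_P=a\rho-\epsilon_0\sum_{y\in E}\lambda^y ,$$
with integers $a_i$ and $a$, the latter independent of $\lambda$. The multiplicity of $1_Q$ in $\rho|_Q$ is divisible by $p$. So the multiplicity of $1_Q$ is prime to $p$ in each $\chi_i$, and in each $\chi_\lambda$ with $\lambda|_Q=1$.

The character $\xi$ lies in $B$ and does not contain $1_Q$. Hence $\xi=\chi_\lambda$ with $\lambda|_Q\ne1$, and $a=0$. Now take $\mu$ of order $p$. Then $\ker\chi_\mu$ meets $P$ in its subgroup of index $p$, which is nontrivial. The proper quotient $G/\ker\chi_\mu$ has a Sylow subgroup of order $p$, on which $E$ acts faithfully. So this quotient is not $p$-nilpotent, a contradiction.

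\smallskip
{\it Step 3. Every $p'$-subgroup $H$ has a nonzero fixed vector in every simple module $M$ of $B$.}

The lattice $\cO[G/H]$ is projective and contains $\sP(M)$ with multiplicity $\dim M^H$. It contains $\sP(k)$, so the claim follows from Lemma \ref{allornone}(2). Taking $H$ cyclic, we see in particular that $k$ is the only one-dimensional module in $B$.

\smallskip
{\it Step 4. Negative vertices have degree $p-1$, and the edges at any positive vertex have equal dimensions.}

Take $X=G/P$. As in Step 1, $\sP(k)$ is not a summand of $\cO X$. By Lemmas \ref{allornone}(2) and \ref{projective}, each edge has an end that does not occur in $X$. The space of $P$-fixed vectors for a vertex $\theta$ has dimension $(\theta(1)+(p-1)\epsilon_\theta)/p$. So all positive vertices occur in $X$. Hence no negative vertex occurs, and each negative vertex has degree $p-1$.

Let $\psi$ be a positive vertex, and let $L$ be an $\cO G$-lattice spanning $U_\psi$. It is indecomposable and not projective. The indecomposable $\cO P$-lattices are $\cO$, $\cO[\zeta_p]$ and $\cO P$ (see \cite[\S34]{CR}), so the source of $L$ is $\cO$ or $\cO[\zeta_p]$. By Mackey's formula, $L|_P$ is a direct sum of copies of the source and of $\cO P$. A generator of $P$ has trace $-1$ on $\cO[\zeta_p]$ and trace $1$ on $L$. Thus the source is $\cO$, and $L$ is isomorphic to a summand of $\cO X$. In particular $L$ is stable under $D$.

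The edges at $\psi$ are the successive quotients in the chain of all such lattices $L$. So they are simple $D\ve_\psi$-modules. They have equal dimensions by Lemma \ref{allornone}(1).

\smallskip
{\it Step 5. Every positive vertex is a leaf.}

We first compute the dimensions of the edges. Remove an edge $M$ from the tree, and let $\mathcal T$ be a resulting component with no exceptional vertex. Let $t$ be its number of vertices, and let $\theta$ be the end of $M$ in $\mathcal T$. On $p$-regular elements, $\sum_{\eta\in\mathcal T}\epsilon_\eta\eta$ equals $\epsilon_\theta$ times the Brauer character of $M$, because the inner edges cancel. Thus $\epsilon_\theta\dim M\equiv t\pmod p$. We have $1\le t\le e\le p-1$, and $\dim M\le p-1$ by Step 4. Therefore
\begin{equation}\label{dim}
\dim M=t\quad\mbox{if $\theta$ is positive},\qquad\dim M=p-t\quad\mbox{if $\theta$ is negative}.
\end{equation}
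In particular, by Step 3, the trivial character is the only non-exceptional positive leaf.

Suppose that a positive vertex $\psi$ has valency $v\ge2$, and let $d$ be the common dimension of its edges. Removing $\psi$ leaves $v$ branches, with $t_1,\dots,t_v$ vertices, where $\sum_jt_j=e$.

If the first branch contains an exceptional vertex, then (\ref{dim}) gives both $d=1+t_2+\dots+t_v\le e$ and $d=p-t_2>p-e$. This is impossible, since $m\ge2$ implies $2e<p$. So no branch contains an exceptional vertex. By (\ref{dim}), all $t_j$ are equal to $p-d$, and hence to $e/v\le e/2$.

There is no second positive vertex $\psi'$ of valency at least $2$. Indeed, the branch at $\psi$ containing $\psi'$ and the branch at $\psi'$ containing $\psi$ would cover all $e+1$ vertices, although each has at most $e/2$. So every positive vertex other than $\psi$ is a non-exceptional leaf, that is, the trivial character. Then the branch containing the trivial character has two vertices, and every other branch has one. This contradicts the equality of the $t_j$.

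\smallskip
{\it Step 6. Conclusion.}

By Step 5, the tree is a star with a negative centre, and each leaf is trivial or exceptional. As $e\ge2$, we get $e=2$ and $m\ge2$, so $p\ge5$. The centre has degree $p-1$ by Step 4. Now Lemma \ref{fermat} contradicts Step 3. $\square$

\medskip
{\bf Proof of Corollary \ref{COR2}.} Conditions (1) and (2) are equivalent by Lemma \ref{basechange}(1). If they hold, then Theorem \ref{MAIN2} shows that $G$ is $p$-nilpotent with cyclic Sylow $p$-subgroups for every $p$. So $G$ is nilpotent with cyclic Sylow subgroups, and hence cyclic.

Conversely, let $c$ be a permutation matrix with cycle lengths $\lambda_1,\dots,\lambda_s$. Its minimal polynomial $f$ over $\mathbb Q$ is the least common multiple of the polynomials $x^{\lambda_i}-1$. It is monic and integral, so $\Z[c]\simeq\Z[x]/(f)$ is a Frobenius $\Z$-algebra.

Fix a prime $p$, and write $\lambda_i=p^{a_i}m_i$ with $p\nmid m_i$. Let $d$ divide some $m_i$. In the minimal polynomial of $c$ over $\mathbb F_p$, a root of unity of order $d$ has multiplicity $\max\{p^{a_i}: d\mid m_i\}$. This is also the number of complex roots of $f$ whose $p'$-part is a given root of unity of order $d$. So the two minimal polynomials have the same degree.

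Thus $\Z[c]\to M_n(\Z)$ remains injective modulo every prime, and $\Z[c]$ is a direct summand of $M_n(\Z)$. By Lemma \ref{pure}, $S_n(c,\Z)\subseteq M_n(\Z)$ is a Frobenius extension. $\square$

\medskip
We close with three problems suggested by these results.

\begin{Ques}
Let $k$ be a field of characteristic $p>0$.

$(1)$ For which finite groups $G$ is $M_n(k)$ projective over $S_n(G,k)$ for every permutation representation?

$(2)$ Which primitive permutation groups are Frobenius over $\Z$?

$(3)$ For which finite groups $G$ is $S_n(G,k)$ cellular for every permutation representation?
\end{Ques}

\end{document}
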